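\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Products of exactly two primes]{Products of exactly two primes in short arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put $A=L/(\varphi(q)\log X)$. We show that, for every modulus $q$, almost all reduced
progressions $\{x<n\le x+L: n\equiv a\ (q)\}$ with $x\in[X,2X]$ contain a product of exactly two
primes once $A\ge(\log\log X)^{2+\eps}$. If $x$ is averaged logarithmically over
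$[X,X\log X]$, then $A\ge(\log\log X)^{1+\eps}$ suffices. The proof uses the recently
established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X$ be large, $q\ge1$ and $L\le X$, and write
\[
 A=\frac{L}{\varphi(q)\log X},\qquad \mc A(x,a)=\{x<n\le x+L:\ n\equiv a\ (q)\}.
\]
For $(a,q)=1$ and $x\asymp X$, the set $\mc A(x,a)$ holds on average about $A$ primes. It
holds about $A\log\log X$ products of exactly two primes, which we call $E_2$ numbers.
Treating these as randomly placed suggests the following.

\begin{conjecture}\label{conj}
If $A\log\log X\to\infty$, then $\mc A(x,a)$ contains an $E_2$ number for almost all
$(a,x)\in(\ZZ/q\ZZ)^\times\times[X,2X]$.
\end{conjecture}

Sieve methods apply when primes are also allowed. For numbers with at most two prime factors,
Mikawa~\cite{Mi} treated $L\asymp X$ with $A/\log^5X\to\infty$, and Matom\"aki~\cite{Ma} treated
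$q=1$ with $A\to\infty$. Pandey unified the two.

\begin{theorem}[Pandey~\cite{Pa}]\label{thm:pandey}
There is $c>0$ such that the following holds for $1\ll A\le X^c$. Outside a proportion $O(1/A)$
of $(a,x)\in(\ZZ/q\ZZ)^\times\times[X,2X]$, more than $cA$ integers $n\in(x-L,x]$ with
$n\equiv a\ (q)$ have at most two prime factors, all exceeding $X^{1/8}$.
\end{theorem}

Because of the parity obstruction, these arguments cannot replace ``at most two'' by ``exactly
two''. For $q=1$, Ter\"av\"ainen~\cite{Te} found $E_2$ numbers with $A=(\log X)^{2.51}$, and
Matom\"aki and Ter\"av\"ainen~\cite{MT} reached $A=(\log X)^{1.1}$. Klurman, Mangerel and
Ter\"av\"ainen~\cite{KMT} carried the underlying method of~\cite{MR} over to large moduli, with
applications to products of three primes.

We break parity for every modulus at the cost of a power of $\log\log X$. For $U\ge2$, let
$\mu_U$ be the probability measure on $(\ZZ/q\ZZ)^\times\times[X,UX]$ that is uniform in $a$
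and in $\log x$.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is $c>0$ such that the following holds for large $X$. Let $q\ge1$,
$L\le X$, $2\le A\le X^c$ and $2\le U\le\log X$. Let $\mc E$ be the set of
$(a,x)\in(\ZZ/q\ZZ)^\times\times[X,UX]$ for which
\[
 \#\{n\in\mc A(x,a):\ \Omega(n)=2\}\le cA\log\min\Big(A,\frac{\log X}{\log A}\Big).
\]
Then
\[
 \mu_U(\mc E)\ll_\eps\frac{\log\log X}{A^{1/2-\eps}\sqrt{\log U}}.
\]
\end{theorem}

The choice $U=2$ is the setting of Theorem~\ref{thm:pandey}, and there
$A\ge(\log\log X)^{2+\eps}$ gives an almost-all result. For $U=\log X$ it is enough that
$A\ge(\log\log X)^{1+\eps}$. The number of $E_2$ numbers found has the true order
$A\log\log X$ when $(\log X)^\eps\le A\le\exp((\log X)^{1-\eps})$.

\begin{corollary}
Fix $0<\eps<1$.
\begin{enumerate}
\item As $q\to\infty$, all but $o(\varphi(q))$ reduced classes modulo $q$ contain an $E_2$ number
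$n\le\varphi(q)\log q\,(\log\log q)^{2+\eps}$.
\item For all $x$ outside a set of logarithmic density zero, there is an $E_2$ number in
$(x,\,x+\log x\,(\log\log x)^{1+\eps}]$.
\end{enumerate}
\end{corollary}

Both parts use Theorem~\ref{thm:main} with $\eps/10$. For (1), take $U=2$ and
$3X=3L=\varphi(q)\log q\,(\log\log q)^{2+\eps}$. For (2), take $q=1$ and cover the large reals by
consecutive blocks $[X,X\log X]$.

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj}, and it does not reach the condition
$A\to\infty$. Nor does it contain Theorem~\ref{thm:pandey}: our exceptional set is larger, and
one of our two primes is small.

As in~\cite{Te,MT}, we count products $pm$ with $p$ a small prime. We do not decompose the large
prime $m$. Instead we remove it by Cauchy--Schwarz, keeping only a sieve condition. What remains is a
quadratic form in the centred conditions $\one_{p\mid n}-1/p$, which we bound in short blocks by a
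high trace.

Comparing $\one_{p\mid n}$ with $1/p$ after a dilation is Tao's idea~\cite{Ta}. Traces were
brought to such problems by Helfgott and Radziwi\l\l~\cite{HR}, and non-backtracking traces by
Pilatte~\cite{Pi}. See~\cite{O2,Hu} for recent developments; the estimate for primes
in~\cite[Theorem 12]{Hu} uses several small prime factors. We have only one, so we need
essentially the sharp spectral bound on the sifted integers. We also borrow the Ihara--Bass argument
from random matrix theory~\cite{BBK,BC}, and encode walks in the manner of~\cite{FK}.

The one deep input is the quasi-Riemann hypothesis, from the preprint~\cite{O1}; see
also~\cite{Li}. It enters only through Lemma~\ref{lem:pnt}.

\subsection{Notation and conventions}
We fix $0<\eps<1/10$, then $K$ large in terms of $\eps$, and take $X$ large in terms of both.
Implied constants, and the letter $C$, may depend on $\eps$. They do not depend on $K$, except in the
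deduction of Theorem~\ref{thm:main} in \S\ref{sec:range}. The letters $p,\ell$ denote primes,
$\bar p$ is an inverse modulo $q$, and $\mc G=(\ZZ/q\ZZ)^\times$. Our hypotheses imply
$q\le L\le X$. For real $\theta$, $\|\theta\|$ is the distance to $\ZZ$. For matrices,
$\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm, and $\preceq$ is the
positive semidefinite order.

\section{Standard lemmas}

\begin{theorem}[{\cite[Theorem 1.1]{O1}}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{theorem}

\begin{lemma}\label{lem:pnt}
For $\chi$ modulo $q\le X$, $|t|\le X^2$ and $2\le y\le X$,
\[
 \sum_{p\le y}\chi(p)p^{it}\log p=\one_{\chi=\chi_0}\frac{y^{1+it}}{1+it}+O(y^{8/9}\log^2X).
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:qrh} and the local partial fraction expansion give
$\frac{L'}{L}(s,\chi)=-\one_{\chi=\chi_0}/(s-1)+O(\log X)$ for $\Re s\ge8/9$ and $|\Im s|\le2X^2$.
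Apply Perron's formula to $-\frac{L'}{L}(s-it,\chi)$, truncated at a height in $[y,y+3]$ at distance
at least $1$ from $|t|$. Then move the contour to $\Re s=8/9$. If the pole is not crossed, the stated
main term is $O(1)$.
\end{proof}

\begin{lemma}[{\cite[Lemma 6.8]{FI}}]\label{lem:fl}
Let $\mc S$ be a set of primes below $z$. Let $h$ be multiplicative with $0\le h(\ell)<1$, and suppose
\[
 \prod_{\ell\in\mc S,\ w\le\ell<w'}(1-h(\ell))^{-1}\le B\Big(\frac{\log w'}{\log w}\Big)^\kappa
 \qquad(2\le w<w').
\]
If $s\ge9\kappa+1$, there are upper and lower bound sieve weights $\lambda_d^\pm$ for $\mc S$, bounded
by $1$ and supported on $d\le z^s$, such that
\[
 \sum_d\lambda_d^\pm h(d)=\big(1+O(e^{9\kappa-s}B^{10})\big)\prod_{\ell\in\mc S}(1-h(\ell))
\]
with an absolute implied constant.
\end{lemma}

The next estimate is essentially due to Wolke~\cite{Wo}.

\begin{lemma}\label{lem:wolke}
Let $R$ be large, $1\le H\le R^{1/3}$, and $\theta$ real. The number of pairs $(p,b)$ with
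$R<p\le2R$, $0<b<p$ and $\|b/p-\theta\|\le1/(RH)$ is $\ll R\log\log R/(H\log R)$.
\end{lemma}

\begin{proof}
Put $N=RH$. We may count instead the pairs with $p\nmid b$ and $|b/p-\theta|\le1/N$. Write
$\theta=u/d+\beta$ with $(u,d)=1$, $d\le\sqrt N$ and $|\beta|\le1/(d\sqrt N)$, and put
$\Delta=|\beta|+1/N$. The integer $l=bd-up$ satisfies $0<|l|\le2Rd\Delta$. Given $l$, the prime $p$
lies in one class modulo $d$. As $|l/(pd)-\beta|\le1/N$, it also lies in an interval of length
$O(R/(N\Delta))$. Since $R/(N\Delta d)\gg R^{1/3}$, Brun--Titchmarsh bounds the count by
$O\big(R^2d/(N\varphi(d)\log R)\big)$.
\end{proof}

\subsection{An Ihara--Bass inequality}

\begin{lemma}\label{lem:ib}
Let $(F_p)$ be a finite family of real matrices with the same number of rows. Put
$S_p=F_pF_p^T$ and $Y_p=S_p-\Sigma_p$, where $\Sigma_p\succeq0$. Let $\mc B$ act on tuples of vectors
by $(\mc Bv)_p=\sum_{p'\ne p}Y_{p'}v_{p'}$. Let $\lambda>0$, and suppose that $\|S_p\|\le M$, that
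$\|\sum_p\Sigma_p\|\le\tau\le\lambda/20$, and that $\mc B$ has no real eigenvalue above $\lambda$.
Then, for all vectors $w_p$,
\[
 \sum_{p\ne p'}\langle F_pw_p,F_{p'}w_{p'}\rangle\le\Big(2\lambda+\frac{10\tau M}{\lambda}\Big)\sum_p\|w_p\|^2.
\]
\end{lemma}

\begin{proof}
The symmetric matrix $\Theta(t)=\sum_pY_p(t+Y_p)^{-1}$ is continuous for $t\ge\lambda$ and tends
to $0$ as $t\to\infty$. If $\Theta(t)w=w\ne0$, then $v_p=(t+Y_p)^{-1}w$ satisfies
$(\mc Bv)_p=w-Y_pv_p=tv_p$. This is impossible for $t>\lambda$, so $\Theta(\lambda)\preceq1$.

Put $R_p=(\lambda+S_p)^{-1}$ and $Q_p=1-\lambda R_p$, so that $0\preceq Q_p\preceq1$. As
$\|R_p^{1/2}\Sigma_pR_p^{1/2}\|\le1/2$, we have $(\lambda+Y_p)^{-1}\preceq R_p+2R_p\Sigma_pR_p$. Hence
\[
 Y_p(\lambda+Y_p)^{-1}\succeq Q_p-\frac2\lambda(1-Q_p)\Sigma_p(1-Q_p)
 \succeq Q_p-\frac4\lambda(\Sigma_p+\tau Q_p).
\]
Summing over $p$ gives $\sum_pQ_p\preceq1+10\tau/\lambda$. Since
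$Q_p=F_p(\lambda+F_p^TF_p)^{-1}F_p^T$, it follows that
\[
 \Big\|\sum_pF_pw_p\Big\|^2\le\Big(1+\frac{10\tau}\lambda\Big)\sum_p\big(\lambda\|w_p\|^2+\|F_pw_p\|^2\big).
\]
Now subtract $\sum_p\|F_pw_p\|^2$.
\end{proof}

\section{Setup}

\subsection{One range of small primes}\label{sec:range}
Suppose that
\begin{equation}\label{eq:P}
 (A\log X)^K\le P\le\exp\big((K^{-1}\log A\log X)^{1/2}\big).
\end{equation}
This implies $P\le X^{1/K^2}$. Put
\[
 \mc P=\{P<p\le PU:\ p\nmid q\},\qquad \sigma=\sum_{p\in\mc P}\frac1p\asymp\frac{\log U}{\log P},
\]
\[
 N_P(a,x)=\sum_{p\in\mc P}\ \sum_{\substack{m\text{ prime}\\ pm\in\mc A(x,a)}}\log m.
\]

\begin{proposition}\label{prop:range}
For $0<\kappa<1$, the set of $(a,x)\in\mc G\times[X,UX]$ with
$|N_P(a,x)-\sigma L/\varphi(q)|>\kappa\sigma L/\varphi(q)$ has $\mu_U$-measure
\[
 \ll\kappa^{-2}\frac{A^{2\eps}\log P}{\sqrt{A\log U}}.
\]
\end{proposition}

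\begin{proof}[Deduction of Theorem~\ref{thm:main}]
We may assume $A\ge\log\log X$, as the theorem is otherwise trivial. Put
$B=\min(A,\log X/\log A)^\eps$, which is at least $2$ if $c$ is small. Put $P_0=(A\log X)^K$, and
consider the values $P_i=P_0U^i\le P_0^B$ with $i\ge0$.

Each $P_i$ satisfies \eqref{eq:P}. This is clear if $A\le\log X$. Otherwise
\[
 \log^2P_i\le4K^2B^2\log^2A\le4K^2c^{1-2\eps}\log A\log X,
\]
and we take $c$ small. The corresponding $\sigma_i$ satisfy $\sum_i\sigma_i\gg\log B$.

Apply Proposition~\ref{prop:range} with $\kappa=1/2$. Each exceptional set $\mc E_i$ has measure
$\ll\eta_0:=A^{4\eps}\log\log X/\sqrt{A\log U}$. By Markov's inequality,
$\sum_i\sigma_i\one_{\mc E_i}\le\frac12\sum_i\sigma_i$ outside a set of measure $O(\eta_0)$. There
$\sum_iN_{P_i}(a,x)\gg A\log X\log B$. Since $p<m\le X$, each $E_2$ number is counted at most once, with
weight at most $\log X$. Renaming $\eps$ gives the theorem.
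\end{proof}

\subsection{The sieve and the main estimate}
Proposition~\ref{prop:range} is trivial unless $A\log U\ge\log^2P$, which we now assume. In
particular $A\ge\log P\ge\log\log X$, so $A$ is large. Set
\begin{gather*}
 H=\frac Lq,\qquad W=\lceil PUH\rceil,\qquad Z=2PU^2X,\qquad
 k=\Big\lceil\frac{100\log P}{\eps\log A}\Big\rceil,\\
 D=\lceil A^{1+\eps}\log P\rceil,\qquad\lambda=A^\eps\sqrt{\sigma D},\qquad
 s=\frac{3000}\eps\log P,\qquad z=X^{1/(10s)}.
\end{gather*}
Our assumptions give the following, which we use freely:
\begin{gather*}
 1\le H\le P^{1/K},\quad W\le P^{1.1},\quad qW\le Z,\quad 2\le z\le X^{1/10},\quad\sigma\le\tfrac12,\\
 K\le k\le\log P,\quad P^{100}\le A^{\eps k}\le P^{101},\quad P^k\le X^{1/100},\quad
 k^2\le\sigma D,\quad D\le A^3.
\end{gather*}
From now on $p,p'$ range over $\mc P$. Let $\mc S$ be the set of primes $\ell<z$ with $\ell\nmid q$ and
$\ell\notin\mc P$. Let $\rho$ be the indicator of the integers with no prime factor in $\mc S$.

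\begin{proposition}\label{prop:key}
Let $u_p:\ZZ\to[-M,M]$ be supported on integers in $[1,Z]$ coprime to $q$, and put
\begin{equation}\label{eq:Q}
 \mc Q=\sum_n\rho(n)\sum_{p\ne p'}\Big(\one_{p\mid n}-\frac1p\Big)\Big(\one_{p'\mid n}-\frac1{p'}\Big)u_p(n)u_{p'}(n).
\end{equation}
Then
\[
 \mc Q\le C\lambda\sum_p\frac1{pH}\sum_n\Big(u_p(n)^2+(pH)^2\big(u_p(n+q)-u_p(n)\big)^2\Big)+P^{-30}M^2Z.
\]
\end{proposition}

The next section deduces Proposition~\ref{prop:range} from this, and the last section proves it.

\section{Bilinear sums on average}

For functions on $\mc G\times\mathbb R_{>0}$ write
$\|g\|^2=\varphi(q)^{-1}\sum_a\int|g(a,x)|^2\,dx/x$. We extend them by zero to non-reduced classes
and to $x\le0$.

Let $\eta$ be the measure of the exceptional set in Proposition~\ref{prop:range}. Let $g$ be the sign
of $N_P-\sigma L/\varphi(q)$ on that set, and zero elsewhere. Then $\|g\|^2=\eta\log U$.

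Cut $[X,UX]$ into intervals $I$ with $\int_Idx/x\asymp\delta:=P^{-1/4}$. Let $g_0$ be the
$\mu_U$-mean of $g$ on each $\mc G\times I$, and put $g_1=g-g_0$. Then $|g_1|\le2$ and
$\|g_1\|\le\|g\|$. For $i=0,1$ define
\[
 f_i(a,y)=\frac yL\int_{y-L}^yg_i(a,x)\frac{dx}x,\qquad
 \mc N_i=\sum_{m\text{ prime}}\frac{\log m}m\sum_p\frac{f_i(pm,pm)}p.
\]
The $f_i$ are supported on $X\le y\le2UX$, and
\[
 \frac1L\sum_a\int g(a,x)N_P(a,x)\frac{dx}x=\mc N_0+\mc N_1.
\]

\subsection{The main term}
The function $f_0(a,y)/y$ does not depend on $a\in\mc G$. It is an average of translates of
$g_0(y)/y$, so it has the same integral, and its total variation is $O(1/(\delta X))$.
Lemma~\ref{lem:pnt} and partial summation give $\mc N_0=\sigma\int g_0\,dx/x+O(1/P)$. By the choice
of $g$,
\begin{equation}\label{eq:eta}
 \kappa\sigma\eta\log U\le|\mc N_1|+O(1/P).
\end{equation}

\subsection{Cauchy--Schwarz}
Write $f=f_1$, and let $f'$ be its derivative in $y$. As $L\le X$, we have
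\[
 |f(a,y)|\le\frac2L\int_{y-L}^y|g_1(a,x)|\,dx,\qquad L|f'|\le|f|+|g_1(a,y)|+2|g_1(a,y-L)|.
\]
Hence
\begin{equation}\label{eq:sob}
 |f|+L|f'|\ll1,\qquad\|f\|+\|Lf'\|\ll\|g\|.
\end{equation}
The primes $m$ in $\mc N_1$ lie in $[X/(PU),2UX/P]$, so $\rho(m)=1$ and
\begin{equation}\label{eq:cs}
 \mc N_1^2\ll\log X\log U\sum_{m\ge1}\frac{\rho(m)}m\Big(\sum_p\frac{f(pm,pm)}p\Big)^2.
\end{equation}
Expand the square. The terms $p=p'$ contribute $O(P^{-1}\log U)$ to the sum over $m$. In the other terms
put $n=pp'm$, and note that $\rho(n)=\rho(m)$. With
\[
 u_p(n)=n^{-1/2}f(n\bar p,n/p),\qquad u(n)=\sum_p\frac{u_p(n)}p,
\]
these terms sum to
\begin{equation}\label{eq:offdiag}
 \sum_n\rho(n)\sum_{p\ne p'}\one_{pp'\mid n}u_p(n)u_{p'}(n)
 =\mc Q+\sum_n\rho(n)\Big(2u(n)\sum_{p\mid n}u_p(n)-u(n)^2\Big)+O(P^{-1/2}).
\end{equation}

To bound $\mc Q$, fix $a\in\mc G$ and put $v(y)=y^{-1/2}f(a\bar p,y/p)$. The fundamental theorem of
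calculus on intervals of length $q$ gives
\[
 \sum_{n\equiv a\,(q)}\Big(v(n)^2+(pH)^2(v(n+q)-v(n))^2\Big)\ll\frac1q\int\big(v^2+(pL)^2v'^2\big)\,dy.
\]
By \eqref{eq:sob}, the sum of this over $a$ is $O(\varphi(q)\|g\|^2/q)$. We may take
$M^2\ll1/(PX)$, so Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:Qbd}
 \mc Q\le\frac{C\lambda\sigma}{A\log X}\|g\|^2+P^{-1}.
\end{equation}

\subsection{The averaged term}
We claim that
\begin{equation}\label{eq:u}
 \sum_nu(n)^2\ll P^{-1/10}.
\end{equation}
Put $\tilde f(a,y)=\sum_pf(a\bar p,y/p)/p$, so that $u(n)=n^{-1/2}\tilde f(n,n)$. We have
$\tilde f\ll1$ and $\tilde f'\ll1/(PL)$. Comparing sums with integrals in each class shows that
$\sum_nu(n)^2\le\|\tilde f\|^2+O(P^{-1}\log U)$. By Parseval's identity,
\[
 \|\tilde f\|^2=\frac1{2\pi}\sum_{\chi\,(q)}\int|\hat f(\chi,t)|^2\Big|\sum_p\frac{\chi(p)p^{it}}p\Big|^2dt,
\]
where $\hat f(\chi,t)=\varphi(q)^{-1}\sum_a\chi(a)\int f(a,y)y^{it}\,dy/y$. The sum over $p$ is always
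at most $1$ in size. We distinguish three ranges.

First, $|t|>X^2$ contributes at most $X^{-4}\|yf'\|^2\ll1/X$.

Next, let $\chi=\chi_0$ and $|t|\le P^{1/8}$. Then
\[
 \hat f(\chi_0,t)=\frac1{\varphi(q)}\sum_a\int g_1(a,x)\Big(\frac1L\int_0^L(x+v)^{it}dv\Big)\frac{dx}x.
\]
The bracket varies by $O(\delta|t|)$ on each $I$, and $g_1$ has mean zero on $\mc G\times I$. So
$\hat f(\chi_0,t)\ll P^{-1/8}\log U$, and this range contributes $O(P^{-1/8}\log^2U)$.

In the remaining range, Lemma~\ref{lem:pnt} shows that the sum over $p$ is
$O(P^{-1/9}\log^2X)$. The contribution is $O(P^{-2/9}\log^4X\,\|f\|^2)$. This proves \eqref{eq:u}.

\medskip
Trivially $\sum_n(\sum_{p\mid n}u_p(n))^2\ll\log^3X$. So by \eqref{eq:u}, the right side of
\eqref{eq:offdiag} is $\mc Q+O(P^{-1/25})$. Combining this with \eqref{eq:eta}, \eqref{eq:cs} and
\eqref{eq:Qbd} gives
\[
 (\kappa\sigma\eta)^2\ll\frac{\lambda\sigma\eta}A+P^{-1/30}.
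\]
Thus $\kappa^2\eta\ll\lambda/(\sigma A)+P^{-1/70}\ll A^{2\eps}\log P/\sqrt{A\log U}$, which is
Proposition~\ref{prop:range}.

\section{Bounding (\ref{eq:Q})}

\subsection{The matrices attached to a block}
Suppose that we are given residues $r_\ell$ modulo $\ell$ for $\ell\in\mc S\cup\mc P$, and further
residues $r_p'$ modulo $p$ for $p\in\mc P$. Put
\[
 \mc R=\{1\le j\le W:\ j\not\equiv r_\ell\ (\ell)\text{ for all }\ell\in\mc S\},\qquad
 \xi_p(j)=\one_{\mc R}(j)\big(\one_{j\equiv r_p\,(p)}-\one_{j\equiv r_p'\,(p)}\big).
\]
Call $\mc R$ \emph{regular} if it has at most $D$ elements in each arithmetic progression with
difference in $\mc P$ and at most $2H+1$ terms.

For $p\in\mc P$ let $h=h_p=\lceil pH\rceil\le W$. For $0\le i<h$ put $\phi_1(i)=1$ and
$\phi_2(i)=(i+1)/h-1$, and let both vanish for other $i$. Every sequence $v$ satisfies
\begin{equation}\label{eq:repr}
 v(j)=\sum_i\Big(\frac{\phi_1(i)}hv(j+i)+\phi_2(i)\big(v(j+i+1)-v(j+i)\big)\Big).
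\end{equation}
For $w:\{1,2\}\times\{1,\dots,2W\}\to\mathbb R$ and $1\le j\le W$, define
\[
 (F_pw)(j)=\xi_p(j)\,h^{-1/2}\sum_{\alpha=1,2}\sum_i\phi_\alpha(i)\,w(\alpha,j+i).
\]
Then $S_p=F_pF_p^T$ has entries $\xi_p(j)\xi_p(j')\Psi_p(j-j')$, where
\[
 \Psi_p(d)=\frac1h\sum_{\alpha,i}\phi_\alpha(i)\phi_\alpha(i+d).
\]
We have $|\Psi_p(d)|\le2\cdot\one_{|d|<pH}$. As the $\phi_\alpha$ have bounded variation, also
$\hat\Psi_p(\theta)\ll h(1+h\|\theta\|)^{-2}$.

Let $\Sigma_p$ be the average of $S_p$ over all $r_p,r_p'$, with $\mc R$ fixed. Define $Y_p$ and $\mc B$ as
in Lemma~\ref{lem:ib}.

\begin{lemma}\label{lem:good}
If $\mc R$ is regular and $\|\mc B^k\|_{\rm HS}\le\lambda^k$, then for all $w_p$,
\[
 \sum_{p\ne p'}\langle F_pw_p,F_{p'}w_{p'}\rangle\le3\lambda\sum_p\|w_p\|^2.
\]
\end{lemma}

\begin{proof}
Row sums give $\|S_p\|\le4D$. The matrix $\Sigma_p$ is the compression to $\mc R$ of convolution with
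$2p^{-2}\Psi_p(d)\sum_{0<b<p}e^{2\pi ibd/p}$. Therefore
\[
 \Big\|\sum_p\Sigma_p\Big\|\ll\sup_\theta\sum_p\frac Hp\sum_{0<b<p}\big(1+pH\|\theta-b/p\|\big)^{-2}.
\]
For each dyadic range $R<p\le2R$, cover the circle by arcs of length $1/(RH)$ and apply
Lemma~\ref{lem:wolke}. This bounds the above by $O(\sigma\log\log P)=O(\sigma\log A)$. The spectral
radius of $\mc B$ is at most $\lambda$, and $\lambda^2=A^{2\eps}\sigma D$, so Lemma~\ref{lem:ib} gives the
result.
\end{proof}

\subsection{Comparison with independent residues}
We use two distributions. Under $\PP$, the $r_\ell$ are independent and uniform. Under $\PP^*$, we
choose $n$ uniformly among the integers in $[-Z,Z]$ coprime to $q$, and define $r_\ell$ by
$n+qr_\ell\equiv0\ (\ell)$. In both cases the $r_p'$ are uniform and independent of everything else.

\begin{lemma}\label{lem:transfer}
Let $J\subset\{1,\dots,W\}$ have at most $2k$ elements. Let $\Phi$ be a function of $(r_p,r_p')$ for at
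most $2k$ primes $p\in\mc P$. Then
\[
 \EE^*\one_{J\subset\mc R}\Phi=\EE\,\one_{J\subset\mc R}\Phi
 +O\big(e^{-s/2}\,\EE\,\one_{J\subset\mc R}|\Phi|+X^{-1/2}\|\Phi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Let $\nu(\ell)$ be the number of classes modulo $\ell$ that meet $J$. We may assume $\nu(\ell)<\ell$
on $\mc S$, since otherwise both expectations vanish. The density $\nu(\ell)/\ell$ satisfies the
hypothesis of Lemma~\ref{lem:fl} with $\kappa=2k$ and $B=C^k$. Indeed, the primes $\ell\le4k$ contribute
at most $\prod_{\ell\le4k}\ell\le4^{4k}$. For the others,
$-\log(1-\nu(\ell)/\ell)\le2k/\ell+4k^2/\ell^2$.

Let $Q\le X^{1/25}$ be the product of the primes on which $\Phi$ depends. Fix the $r_p'$ and the class of
$n$ modulo $Q$, and sift $\prod_{j\in J}(n+qj)$ by $\mc S$. For $d$ composed of primes in $\mc S$, each
class modulo $dQ$ contains
\[
 \frac{2Z\varphi(q)}{qdQ}+O(2^{\omega(q)})
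\]
admissible $n$. The level is $z^s=X^{1/10}$, so the remainders total $O(X^{1/5}2^{\omega(q)})$. The main
term has relative error $O(e^{18k-s}C^{10k})=O(e^{-s/2})$. Now sum over the classes modulo $Q$ with
weight $\Phi$, normalize, and average over the $r_p'$.
\end{proof}

\begin{lemma}\label{lem:regular}
The probability that $\mc R$ is not regular is at most $P^3e^{-D}$ under $\PP$, and at most $P^{-40}$
under $\PP^*$.
\end{lemma}

\begin{proof}
It suffices to examine $W|\mc P|\le P^3$ progressions. Fix one, and let $N$ be the number of its terms in
$\mc R$. By the upper bound sieve, the primes $\ell\le2H$ in $\mc S$ leave at most
$CH\prod_{\ell\in\mc S,\,\ell\le2H}(1-1/\ell)$ terms, whatever their residues are.

Modulo any larger $\ell\in\mc S$ the terms are distinct. So under $\PP$, any $t$ given terms survive
$\ell$ with probability $1-t/\ell\le(1-1/\ell)^t$. Also
\[
 H\prod_{\ell\in\mc S}\Big(1-\frac1\ell\Big)\ll\frac{L}{\varphi(q)\log z}\ll A\log P.
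\]
It follows that $\EE\binom Nt\le(CA\log P)^t/t!$ for every $t$. Taking $t=D$ gives $\PP(N>D)\le e^{-D}$.
Taking $t=k$ and using Lemma~\ref{lem:transfer} gives
\[
 \PP^*(N>D)\le\binom Dk^{-1}\EE^*\binom Nk\ll(CA^{-\eps})^k+X^{-1/3}\ll P^{-50}.\qedhere
\]
\end{proof}

\subsection{Counting walks}
A \emph{word} is a tuple $\mathbf p=(p_1,\dots,p_{2k})\in\mc P^{2k}$ with $p_i\ne p_{i+1}$ whenever
$1\le i<2k$ and $i\ne k$. Expanding the definition of $\mc B$ gives
\begin{equation}\label{eq:hs}
 \|\mc B^k\|_{\rm HS}^2=\sum_{\mathbf p}m(\mathbf p)\sum_{j_0,\dots,j_{2k}=j_0}\ \prod_{i=1}^{2k}Y_{p_i}(j_{i-1},j_i),
\end{equation}
where $m(\mathbf p)=\one_{p_k=p_{k+1}}|\mc P\setminus\{p_1,p_{2k}\}|\le P^2$. Let $T(\mathbf p)$ be the
inner sum of \eqref{eq:hs} with each product replaced by its absolute value.

\begin{lemma}\label{lem:walks}
Fix a regular $\mc R$, and let the $r_p,r_p'$ be independent and uniform.
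\begin{enumerate}
\item The sum of $\EE\,T(\mathbf p)$ over all words is at most $P^2A^{12k}$.
\item The sum over words in which no prime occurs exactly once is at most $P^4(C\sigma D)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Walks and shapes.}
Put $\mc C_{p,0}=\{j\in\mc R:\ j\equiv r_p\text{ or }r_p'\ (p)\}$. Let $\mc C_{p,i}$, for $1\le i\le2k$, be
independent copies of it. For each such $i$,
\[
 |Y_p(j,j')|\le2\cdot\one_{|j-j'|<pH}\big(\one_{j,j'\in\mc C_{p,0}}+\PP(j,j'\in\mc C_{p,i})\big).
\]
So $\EE\,T(\mathbf p)$ is at most $4^k$ times the expected number of \emph{walks}
\[
 j_0,\gamma_1,j_1,\dots,\gamma_{2k},j_{2k}=j_0,
\]
where $\gamma_i\in\{(p_i,0),(p_i,i)\}$, both $j_{i-1}$ and $j_i$ lie in $\mc C_{\gamma_i}$, and
$|j_i-j_{i-1}|<p_iH$. We call the $j_i$ \emph{points} and the $\gamma_i$ \emph{labels}.

The \emph{shape} of a walk records which $j_i$ are equal, which $p_i$ are equal, and the second
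coordinates of the $\gamma_i$. There are at most $(8k^2)^{2k}$ shapes, and we discard those that cannot
occur. A shape determines a connected simple bipartite graph $\Gamma$, with edges $j_{i-1}\gamma_i$ and
$\gamma_ij_i$. Say that it has $v_1$ points and $v_2$ labels. Order the labels by first appearance. The
\emph{entry point} of a label is the point preceding its first appearance.

As $W<P^2$, two labels with different primes have at most four common neighbours. The same holds for two
labels with the same prime, since one of them occurs only once. Also, for $j\ne j'$ and each $i$,
\begin{equation}\label{eq:pair}
 \sum_p\PP(j,j'\in\mc C_{p,i})\le\sum_p\Big(\frac2p\one_{p\mid j-j'}+\frac2{p^2}\Big)\le\frac4P.
\end{equation}

\emph{The weight of a shape.}
Build a walk of a given shape step by step, revealing $\mc C_\gamma$ when $\gamma$ first appears. There are
$W$ choices for $j_0$. By regularity, there are at most $2D$ choices for each further new point.

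The set of a new label must contain its entry point. Summed over the choices of prime, this has probability
at most $2\sigma$. If the prime has already been chosen, the probability is at most $2/P\le2\sigma$. So the
expected number of walks of the shape is at most
\begin{equation}\label{eq:weight}
 W(2\sigma)^{v_2}(2D)^{v_1}.
\end{equation}
As $2\sigma\le1$, $v_1\le2k$ and $32k^2D\le A^6$, this proves (1).

\emph{Shapes with many cycles.}
Call a label \emph{special} if either
\begin{itemize}
\item its prime belongs to a label revealed before it, or
\item it has a neighbour in $\Gamma$, other than its entry point, that is adjacent to a label revealed
before it.
\end{itemize}
The revealed sets contain at most $2k\cdot2(W/P+1)\le P^{1/4}$ points in all. By \eqref{eq:pair}, the
factor $2\sigma$ in \eqref{eq:weight} may be replaced by $P^{-1/2}$ for each special label. We may also
reveal one chosen label before the walk begins, at the cost of a factor $|\mc P|$ for its prime.

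Let $G=\lceil2500/\eps\rceil$. Consider the shapes that have at least $G$ special labels, with or without
such an advance choice. Their total contribution, including the factor $4^k$, is at most
\[
 W|\mc P|A^{12k}P^{-G/2}\le P^3.
\]

For every other shape, we claim that the cyclomatic number $\beta$ of $\Gamma$ is at most $4G^2$. Let
$b(\gamma)$ count the neighbours of $\gamma$, other than its entry point, that are adjacent to earlier
labels. Adding the labels in order, each with all its edges, shows that $\beta=\sum_\gamma b(\gamma)$. Fewer
than $G$ of these terms are non-zero.

Suppose that $b(\gamma^*)>4G$. For each point $j\ne j_0$ counted by $b(\gamma^*)$, take the earliest label
adjacent to $j$. It precedes $\gamma^*$, and its entry point is not $j$. Each label arises in this way from at
most four points. So revealing $\gamma^*$ in advance makes at least $G$ labels special, a contradiction. This
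proves the claim.

\emph{Shapes with few cycles.}
It remains to count these shapes when no prime occurs exactly once. Let $t(\gamma)$ be the number of
occurrences of $\gamma$, so that $\sum_\gamma t(\gamma)=2k$. Fewer than $2G$ labels share their prime with
another label, and all other labels have $t(\gamma)\ge2$. Also $v_2\le k+G$.

Repeatedly delete leaves of $\Gamma$ other than $j_0$ and $j_k$, and call what is left the \emph{core}. It has
at most two leaves, so its degrees are at most $2\beta+2$. The rest of $\Gamma$ consists of trees hanging from
the core. Let $d(y)$ be the number of children of a vertex $y$ in these trees.

A point $j\ne j_0,j_k$ has degree at least $2$, because $p_i\ne p_{i+1}$. Its degree is also at least $d(j)+1$.
The degrees of the points sum to $v_1+v_2-1+\beta$. Hence
\begin{equation}\label{eq:children}
 \sum_{\text{points }j}\max(d(j)-1,0)\le v_2-v_1+O(1).
\end{equation}
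In particular $v_1\le v_2+O(1)\le k+O(1)$.

The walk makes $4k$ moves along edges of $\Gamma$. Call a move \emph{costly} if it goes from a vertex with at
least two children to a child that was visited before. We claim that there are at most $2k-2v_1+O(1)$ costly
moves.

Every move involves exactly one label $\gamma$. Suppose that the walk moves $n(\gamma)$ times from $\gamma$ to a
child. It then enters $\gamma$ from a child exactly $n(\gamma)$ times, and in other ways
$t(\gamma)-n(\gamma)\ge1$ times. So at most $n(\gamma)-d(\gamma)$ costly moves leave $\gamma$, and at most
$t(\gamma)-n(\gamma)-1$ enter it. This gives three cases.
\begin{itemize}
\item If $d(\gamma)\ge1$, at most $t(\gamma)-2$ costly moves involve $\gamma$.
\item If $d(\gamma)=0$ and $\gamma$ is a child of a point with at least two children, at most $t(\gamma)-1$ do.
By \eqref{eq:children}, there are at most $2(v_2-v_1)+O(1)$ such labels.
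\item Otherwise none do, and $0\le t(\gamma)-2$ with $O(1)$ exceptions.
\end{itemize}
The total is at most $2k-2v_2+2(v_2-v_1)+O(1)$, as claimed.

A shape is now determined by the following data.
\begin{enumerate}
\item[(a)] A plane spanning tree of $\Gamma$ rooted at $j_0$, with children in the hanging trees ordered by first
visit; the $\beta$ remaining edges; and the vertex $j_k$.
\item[(b)] The type of each move: to the parent, along a specified core edge, to the first unvisited child, to the
only child, or costly.
\item[(c)] The second coordinates of the labels, and which distinct labels share a prime.
\item[(d)] The target of each costly move.
\end{enumerate}
There are at most $C^k$ choices for (a), (b) and (c), and at most $2k$ for each target in (d). So at most
$C^kk^{2k-2v_1}$ of these shapes have $v_1$ points. By \eqref{eq:weight} and $v_2\ge v_1-O(1)$, they contribute
in total at most
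\[
 WC^k\sigma^{-O(1)}\sum_{v_1\le k+O(1)}k^{2k-2v_1}(\sigma D)^{v_1}\le WA^{O(1)}(C\sigma D)^k.
\]
Here we used $k^2\le\sigma D$ and $\sigma^{-1}\le D\le A^3$. The exponent $O(1)$ depends only on $\eps$, so
$A^{O(1)}\le P$ for $K$ large. This proves (2).
\end{proof}

\subsection{Collecting bounds}
Under $\PP$, and given $\mc R$, the $Y_p$ are independent with mean zero. So a word in which some prime occurs
exactly once contributes nothing to the expectation of \eqref{eq:hs}.

We always have $\sum_{\mathbf p}T(\mathbf p)\le(4W|\mc P|)^{2k}\le P^{5k}$. Since $D\ge A^\eps k\log P$,
Lemma~\ref{lem:regular} shows that irregular $\mc R$ add $O(1)$ to $\sum_{\mathbf p}\EE\,T(\mathbf p)$.

Each product in \eqref{eq:hs} has the form $\one_{J\subset\mc R}\Phi$ of Lemma~\ref{lem:transfer}, with
$\|\Phi\|_\infty\le4^{2k}$. Therefore Lemma~\ref{lem:walks} gives
\[
 \EE^*\|\mc B^k\|_{\rm HS}^2\ll P^6(C\sigma D)^k+e^{-s/2}P^4A^{12k}+X^{-1/2}P^{5k+2}\ll P^6(C\sigma D)^k.
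\]
By Markov's inequality,
\[
 \PP^*\big(\|\mc B^k\|_{\rm HS}>\lambda^k\big)\ll P^6(CA^{-2\eps})^k\le P^{-90}.
\]
With Lemma~\ref{lem:regular}, the hypotheses of Lemma~\ref{lem:good} thus fail with $\PP^*$-probability at most
$P^{-39}$.

Finally, for $n\in[-Z,Z]$ coprime to $q$, define
\[
 w_{p,n}(1,j)=h_p^{-1/2}u_p(n+qj),\qquad w_{p,n}(2,j)=h_p^{1/2}\big(u_p(n+qj+q)-u_p(n+qj)\big).
\]
With the residues determined by $n$, identity \eqref{eq:repr} gives $(F_pw_{p,n})(j)=\xi_p(j)u_p(n+qj)$. The
average of $\xi_p(j)$ over $r_p'$ is $\rho(n+qj)(\one_{p\mid n+qj}-1/p)$. Each integer in $[1,Z]$ coprime to $q$
has exactly $W$ representations as $n+qj$ with $1\le j\le W$. Hence
\[
 \mc Q=\frac1W\sum_n\EE_{r'}\sum_{p\ne p'}\langle F_pw_{p,n},F_{p'}w_{p',n}\rangle.
\]
When Lemma~\ref{lem:good} does not apply, we bound the inner sum by $W|\mc P|^2M^2$. This gives
\[
 \mc Q\le\frac{3\lambda}W\sum_n\sum_p\|w_{p,n}\|^2+P^{-30}M^2Z.
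\]
Each integer occurs at most $2W$ times as $n+qj$ with $1\le j\le2W$, and $h_p\asymp pH$. This proves
Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
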